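# On the Dirichlet polynomials that vanish at the first zeros of the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

Beliakov and Matiyasevich found numerically that a Dirichlet polynomial forced to vanish at the first zeros of $\zeta$ reproduces the alternating zeta function, further zeros, and a sieve of Eratosthenes. We prove sharp inequalities that explain these facts, with no hypothesis on the zeros. We obtain the limit they conjectured when $o(N)$ spare terms are allowed. With no spare term, we only reduce their conjecture to a weak growth bound.

## Summary

Let $\mathcal Z$ be the multiset of non-trivial zeros $\rho$ of $\zeta$ with $|\operatorname{Im}\rho|\le T$. Its cardinality is $K=\frac T\pi\log\frac T{2\pi e}+O(\log T)$. Throughout, $T\to\infty$ and $N$ is an integer with $N/K\to1$.

Let $V$ be the space of polynomials $\Delta(s)=\sum_{n\le N}\delta_nn^{-s}$ vanishing on $\mathcal Z$, with multiplicities. Put $\|\Delta\|=\sum|\delta_n|$ and define $\mu_n$ by $\delta_n=\sum_{d|n}\mu_d$, so that $|\mu_n|\le\|\Delta\|$. The polynomials computed in [1] are those with $N=K+1$ and $\delta_1=1$.

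Let $x_0=0.689\ldots$ be defined by $\operatorname{li}(1/x_0)=0$. Put $v_0=\log(1/x_0)$ and
$$b(x)=\log\frac{\log(1/x)}{v_0}-x\operatorname{li}(1/x).$$
This function extends continuously to $(0,1]$ and is positive except at $x_0$.

Let $E_1$ be the exponential integral. For $0<\beta\le1/2$, let $u(\beta)$ be the branch of solutions of $E_1(u)=-2\pi i\beta$ that starts from $u(1/2)=-v_0+i0$. Put $c_d=\log(|u(1/d)|/v_0)$. Then $0=c_2<c_3<c_4<\cdots\to\infty$. Numerically $c_3\approx0.100$, $c_4\approx0.24$ and $c_5\approx0.36$.

We write $s=\sigma+it$ and call $s$ *moderate* if $|\sigma|\log N+|t|=o(N)$. Since $T=o(N)$, this allows heights much greater than $T$.

**Theorem 1.** *Fix $d\ge3$. Uniformly for $\Delta\in V$ with $\|\Delta\|\le1$, for $n\le N$ and for moderate $s$,*
$$|\mu_d|\le e^{-c_dN+o(N)},\tag{a}$$
$$\Big|\delta_n-\mathbf 1_{n<x_0N}\sum_{m|n,\ m<d}\mu_m\Big|\le e^{o(N)}\big(e^{-c_dN}+e^{-b(n/N)N}\big),\tag{b}$$
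$$\Big|(s-1)\Big(\Delta(s)-\zeta(s)\sum_{m<d}\mu_mm^{-s}\Big)\Big|\le e^{-c_dN+o(N)}.\tag{c}$$

In particular $\Delta$ is smaller than every exponential at all moderate zeros of $\zeta$, trivial or not. Let $\eta(s)=(1-2^{1-s})\zeta(s)$.

**Theorem 2.** *If $\Delta\in V$ and $\delta_1=1$, then for $n\le N$ and moderate $s$,*
$$|\delta_n-(-1)^{n+1}\mathbf 1_{n<x_0N}|\le\|\Delta\|e^{o(N)}\big(e^{-c_3N}+e^{-b(n/N)N}\big),$$
$$|\Delta(s)-\eta(s)|\le\|\Delta\|e^{-c_3N+o(N)}.$$
*Hence $\delta_n\to(-1)^{n+1}$ for each $n$, along any sequence on which $\|\Delta\|\le e^{\kappa N}$ with $\kappa<c_3$.*

**Theorem 3.** *Suppose also that $(N-K)\sqrt{\log K}/K\to\infty$.*

1. *For each fixed $d\ge2$ there is a real $\Delta\in V$ with $\mu_d=1$, $\mu_1=-1/d$ and $\|\Delta\|\le e^{c_dN+o(N)}$. So every exponent in (a) is optimal.*
2. *An element of least norm with $\delta_1=1$ has $\|\Delta\|=e^{o(N)}$, and therefore converges to $\eta$. It can be chosen as the unique solution with $\delta_1=1$ supported on a certain set of $K+1$ integers in $[1,N]$.*
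3. *Choose a real $\Delta$ uniformly on the Euclidean unit sphere of $V$, and divide it by $\delta_1$. Let $n>1$ be fixed, with least prime factor $p$. Then, in probability, $N^{-1}\log\|\Delta\|\to0$ and $N^{-1}\log|\delta_n-1|\to-c_p$.*

---

In [1], continuing [5], Beliakov and Matiyasevich computed these polynomials as quotients of determinants, up to $N=12001$. They proposed the limit $\delta_n\to(-1)^{n+1}$. They saw the numbers $\log|\delta_n-1|$ fall on "Eratosthenes levels", cut off by a smooth curve, and they reported that no theoretical explanation was known. The later work [4] is also numerical, and we know of no proved result on the question.

Our tools are classical. We use the standard facts on $\zeta$ in [8], Laplace's method and the Abel–Plana formula [6], an averaging argument in the manner of Ingham [3], and an inequality of Tijdeman [7]. Testing an alternating series against polynomials is familiar from convergence acceleration [2].

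The letters $c,C$ denote positive absolute constants, and $\sigma^\pm=\max(\pm\sigma,0)$. Note that $T\log N\asymp N$.

## 1. The curve $\Gamma$ and the functionals $J_d$

For $\operatorname{Im}u>0$ put
$$\Omega(u)=\int_0^1\log(u-\log y)\,dy=\log u+e^uE_1(u),\qquad \Omega'(u)=\int_0^\infty\frac{e^{-v}\,dv}{u+v}=e^uE_1(u).\tag{1.1}$$
The real part of $\Omega$ extends continuously to $\mathbb C$ by symmetry. With $x=e^u$ we have $d\Omega/dx=E_1(u)$, whose boundary value for $0<x<1$ is $-\operatorname{li}(1/x)-i\pi$. So $\operatorname{Re}\Omega(\log x)=\Omega_0+b(x)$, where $\Omega_0=\log v_0$, and $b$ has its only minimum at $x_0$.

The function $u(\beta)$ solves $u'=2\pi i\,ue^u$, and enters the upper half-plane as $\beta$ decreases from $1/2$. Put $\theta=\operatorname{Im}u$, $\varphi=\arg u$ and $x=e^u$. The argument of $\Omega'(u)$ is $\theta-\pi/2$, and by (1.1) it lies in $(-\varphi,0)$. Hence
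$$\theta<\pi/2<\theta+\varphi .$$
The differential equation now shows that, as $\beta$ decreases, $\theta$ and $|u|$ increase while $\varphi$ decreases.

The solution can escape only with $\operatorname{Re}u\to+\infty$, and this forces $\beta\to0$. Conversely $u\to\infty$ as $\beta\to0$, because $E_1$ has no zero in the upper half-plane. In that limit $\varphi\to0$ and $\theta\to\pi/2$.

When $\varphi=\pi/2$ we have $\operatorname{Ci}(\theta)=0$. Since $\operatorname{Ci}$ increases on $(0,\pi/2)$ and $\operatorname{Ci}(\pi/4)>0$, it follows that $|u|<\pi/4$ whenever $\varphi\ge\pi/2$. Thus $2\theta+\varphi$ always lies in $(\pi/2,3\pi/2)$, and it tends to $\pi$ at both ends.

We have $x'=2\pi i\,ux^2$. Put $\Psi_d=\Omega(\log x)+2\pi ix/d$. Along the curve,
$$d\operatorname{Re}\Psi_d=2\pi(\beta-1/d)\,d\operatorname{Im}x,\tag{1.2}$$
and $\Psi_d=\log u$ at $\beta=1/d$. This proves:

**Lemma 1.1.** *As $\beta$ decreases, $x(\beta)$ runs from $x_0$ to infinity. Its tangent points upwards, at an angle bounded away from the horizontal. The maximum of $\operatorname{Re}\Psi_d$ on this curve is $\Omega_0+c_d$ for $d\ge2$, and $\Omega_0$ for $d=1$. Far out on the curve, $\operatorname{Re}\Psi_d\le-c|x|/d$.*

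Put $u_n=\log(n/N)$. Let $\mathcal N$ consist of the integers $1,\dots,N$ with at most $4\epsilon N$ of them omitted, and let $\omega(u)=\prod_{n\in\mathcal N}(u-u_n)$. We write $\epsilon'$ for quantities that are arbitrarily small when $\epsilon$ is small and $N$ is large.

**Lemma 1.2.** *For all $u\in\mathbb C$ and all $n\in\mathcal N$,*
$$N^{-1}\log|\omega(u)|\le\operatorname{Re}\Omega(u)+\epsilon'\log(2+|u|),$$
$$N^{-1}\log|\omega'(u_n)|\ge\Omega_0+(1-\epsilon')b(n/N)-\epsilon'.$$
*In a fixed region $\operatorname{Re}u\ge-1$, $\operatorname{Im}u\ge c$, the first estimate is two-sided, and $\omega'/(N\omega)=(1+O(\epsilon'))\Omega'$.*

*Proof.* The function $y\mapsto\log|u-\log y|$ is monotone on each side of its minimum. So the sum $\sum_{n\le N}\log|u-u_n|$, with its smallest term removed, is $N\operatorname{Re}\Omega(u)+O(\log(N+|u|))$.

The nodes are $1/N$-separated, and any $k$ of them have $\sum|u_n|\le k\log(eN/k)$. Hence a product of at most $4\epsilon N$ of the remaining factors lies between $e^{-\epsilon'N}$ and $(2+|u|)^{\epsilon'N}$. Also $\log(2+|u_n|)\le b(n/N)+C$. This gives the estimates for $|\omega|$ and $|\omega'|$.

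For the last assertion, compare $\sum1/(u-u_n)$ with its integral. In the stated region the summand and its total variation are $O(1/(1+|u|))$, and $|\Omega'|\asymp1/(1+|u|)$. •

Let $N_0$ be a half-integer nearest to $x_0N$. Let $\Gamma$ be the segment from $N_0/N$ to the point of the curve at height $1/N$, followed by the rest of the curve. For an entire function $F$ of exponential type put
$$J_d(F)=\frac Nd\int_\Gamma\frac{F(\log x)\,dx}{e^{-2\pi iNx/d}-1}+\frac Nd\int_{\overline\Gamma}\frac{F(\log x)\,dx}{e^{2\pi iNx/d}-1}.$$
For $d\le Y\le N$ put
$$Z_{d,Y}(s)=\sum_{d|n\le Y}n^{-s},\qquad Z^*_{d,Y}(s)=\zeta(s)d^{-s}-Z_{d,Y}(s).$$
The Abel–Plana formula gives, first for $\sigma>1$ and then by continuation,
$$N^sZ^*_{d,N_0}(s)=\frac{N_0}d\,\frac{(N/N_0)^s}{s-1}+J_d(e^{-su}).\tag{1.3}$$
For $|s|\le2N$ we also have
$$|(s-1)N^sZ^*_{d,Y}(s)|\le CNe^{C|s|}(N/Y)^{\sigma^+}d^{\sigma^-}.\tag{1.4}$$
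To see this, put $a=\lfloor Y/d\rfloor+\frac12$, so that $da\asymp Y$. On a vertical line the Abel–Plana formula gives
$$\sum_{m>a}m^{-s}=\frac{a^{1-s}}{s-1}+O\Big(\int_{\mathbb R}|(a+iy)^{-s}|e^{-2\pi|y|}\,dy\Big).$$
Now use $(1+|y|/a)^k\le(1+k/a)^ke^{|y|}$ with $k=\sigma^-$.

## 2. The function $\phi$

Let $P(s)=\prod_{\rho\in\mathcal Z}(s-\rho)$. The function $Q(s)=(s-1)\zeta(s)N^s/P(s)$ is entire, and the irregularly placed zeros in $\mathcal Z$ have cancelled from it. Define
$$\phi(u)=\frac1{2\pi i}\int_{-iN}^{iN}Q(s)e^{-us}\,ds,\qquad \ell(u)=\min(\operatorname{Re}u,\ \log N-\operatorname{Re}u).$$

**Lemma 2.1.** *There are absolute constants $\theta_0,R_0$ with the following property. For large $T$, on the rectangle $|\operatorname{Im}u-\theta_0|\le3$, $\ell(u)\ge R_0$, we have $\phi=e^f$ with $f$ holomorphic and*
$$\operatorname{Re}f=K\log(\ell/N)+O(N),\qquad |f'|\le CN,\qquad cN\ell^{-2}\le-\operatorname{Re}f''\le|f''|\le CN\ell^{-2}.$$

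*Proof.* We take $\theta_0$ large, and then $A$ with $\log A$ much larger than $\theta_0$. Until the last paragraph, implied constants depend on neither. Put $S=(T^2+\sigma^2)^{1/2}$ and $g=Q'/Q$.

*The logarithmic derivative.* Hadamard's product gives
$$g(s)=\log N+\tfrac12\log\pi-\tfrac12\frac{\Gamma'}{\Gamma}(1+s/2)+\sum_{\rho\notin\mathcal Z}\frac1{s-\rho},$$
where $\Gamma$ is here Euler's function and conjugate zeros are paired.

Let $|t|\le S/2$ and $|\sigma|\le N$. Then $|s\pm iy|\asymp S+y$ for $y\ge T$. By the Riemann–von Mangoldt formula the last sum is
$$\frac1\pi\int_T^\infty\frac{s\log(y/2\pi)}{s^2+y^2}\,dy+o(1).$$
Write $\log(y/2\pi)=\pi K/T+\log(S/T)+\log(y/S)+O(1)$. For $1\le|t|\le S/2$ we obtain
$$g(s)=\frac KT\arctan\frac sT+\log N-\tfrac12\log|s|+\tfrac12\operatorname{sgn}(\sigma)\log\frac ST+O(1).\tag{2.1}$$
Thus $g-\frac KT\arctan\frac sT$ has bounded imaginary part. Consequently $g'=K/(T^2+s^2)+O(1/t)$ for $2\le t\le S/4$.

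*The saddle point.* Let $\mathcal W$ be the region $S\le N/A$, $\ \theta_0/2\le Kt/S^2\le2\theta_0$. There $t/S\le3\theta_0/A$, so
$$|g'S^2/K-1|\le1/10,\qquad \operatorname{Im}g=Kt/S^2+O(1).\tag{2.2}$$
In $\mathcal W$, formula (2.1) also gives:

- $\log N-\operatorname{Re}g=\frac KT\operatorname{Re}\arctan(T/s)+O(1)$ if $\sigma\ge T$;
- $\operatorname{Re}g=\frac KT\operatorname{Re}\arctan(-T/s)+\log(N/S)+O(1)$ if $\sigma\le-T$;
- $\frac15\log N\le\operatorname{Re}g\le\frac45\log N$ if $|\sigma|\le T$.

In all three cases $\ell(g(s))\asymp N/S$.

Let $|\theta-\theta_0|\le4$. By (2.2), each vertical section of $\mathcal W$ contains exactly one point with $\operatorname{Im}g=\theta$, and $\operatorname{Re}g$ increases along this level curve. Take for $R_0$ a large multiple of $A$. Then every $u$ with $|\operatorname{Im}u-\theta_0|\le4$ and $\ell(u)\ge R_0-1$ equals $g(s(u))$ for a unique $s(u)\in\mathcal W$, and $s(u)$ is holomorphic.

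*The contour.* Choose $\sigma_1$ with $|\sigma_1|\ge2$ and $|\sigma_1-\operatorname{Re}s(u)|\le2$, and put $s_1=\sigma_1+i\operatorname{Im}s(u)$. Move the path to the segment $\sigma=\sigma_1$, $|t|\le N$, together with two horizontal segments.

Let $U(s)=\frac1{2T}\int_{-T}^T\log|s-iy|\,dy$. The mean density of the ordinates differs from $K/2T$ by $(1+\log|y/T|)/2\pi+O(T^{-1}\log T)$. The main term of this difference has total mass zero, so $\log|P|=KU+O(T)$ on our vertical segment. By the functional equation and Stirling's formula, on that segment and for $|t|\ge1$,
$$\log|Q(s)|=\sigma\log N+\sigma^-\log|s|-KU(s)+O(S).\tag{2.3}$$

The function $U$ increases strictly with $|t|$. By scaling:

- $U(\sigma)=\log S+O(1)$;
- $U(s)-U(\sigma)=O(t^2/S^2)$ for $|t|\le S/2$;
- $U(s)-U(\sigma)\ge c\log(2+|t|/S)$ for $|t|\ge S/2$.

Let $H=|Q(s_1)e^{-us_1}|$. From (2.3) and the three formulas for $\operatorname{Re}g$,
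$$\log H=-K\log S+O(N).\tag{2.4}$$

On the horizontal segments the integrand is at most $N^{-K}e^{C\theta_0N}$. On the vertical segment, for $|t|\ge S/2$, it is at most
$$H\exp\big(-cK\log(2+|t|/S)+C\theta_0|t|\big).$$
We have $S\le N/A$, and $\log(2+|t|/S)\ge(|t|/N)\log A$. So both bounds are at most $He^{-cN}$.

For $1\le|t|\le S/2$, the logarithm of the modulus of the integrand has $t$-derivative $\operatorname{Im}u-\operatorname{Im}g$. Since $\operatorname{Im}\arctan(s/T)$ increases with $t$ there, this derivative is positive below $\mathcal W$ and negative above it. For $|t|\le1$ the integrand is at most a constant times its modulus at $t=1$, because $|\Gamma(x+iy)|$ decreases with $|y|$.

Inside $\mathcal W$ we have (2.2), and near the saddle $g''=O(K^2/S^4)$ by Cauchy's estimate. As $S^2/K\ge\sqrt N$, Laplace's method gives, uniformly,
$$\phi(u)=(1+o(1))\big(2\pi g'(s(u))\big)^{-1/2}Q(s(u))e^{-us(u)}.$$

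Thus $f=\log Q(s(u))-us(u)+O(\log N)$, with a holomorphic error. Cauchy's estimates give $f'=-s(u)+O(\log N)$ and $f''=-1/g'(s(u))+O(\log N)$. The lemma follows from (2.2), (2.4) and $S\asymp N/\ell$. •

## 3. The coefficients $\mu_n$

In this section and the next, $\Delta\in V$ and $\|\Delta\|\le1$. Put $\ell_n=\ell(\log n)$.

**Proposition 3.1.** *For all $n\le N$ we have $|\mu_n|\le e^{CN}(1+\ell_n)^{-K}$.*

*Proof.* Let $|\tau|\le1$. The function $(s-1)N^s\Delta(s)e^{-(i\theta_0+\tau)s}/P(s)$ is entire, so its integral over $|s|=N$ vanishes. On the left half of the circle, $|N^s\Delta|\le1$. On the right half, write $\Delta=\sum_{d\le N}\mu_d(\zeta(s)d^{-s}-Z^*_{d,N})$ and use (1.4). We obtain
$$\sum_n\mu_n\,\phi(\log n+i\theta_0+\tau)=O(e^{CN}N^{-K}).\tag{3.1}$$

Let $R_1\ge R_0+3$ be an absolute constant, chosen below. A term with $\ell_n<R_1$ is itself $O(e^{CN}N^{-K})$: integrate over the right half-circle if $n$ is large, and over the left one if $n$ is small. The proposition is trivial for these $n$. We therefore restrict (3.1) to $\ell_n\ge R_1$ and $\mu_n\ne0$, and assume that some term remains.

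Put $f_n(\tau)=f(\log n+i\theta_0+\tau)$. For a large constant $B$, let $(m,\tau_0)$ maximize
$$\log|\mu_n|+\operatorname{Re}f_n(\tau)-BN|\tau|^2\qquad(|\tau|\le1).$$
Since $|f'|\le CN$, we have $|\tau_0|\le1/4$. Define
$$r_n(h)=\frac{\mu_n}{\mu_m}\exp\big((f_n-f_m)(\tau_0+h)\big),\qquad D_n=\Big|\int_{\log m}^{\log n}\frac{N\,da}{\ell(a)^2}\Big|\le N .$$
Maximality, together with the vanishing of the gradient at $\tau_0$, gives $\log|r_n(h)|\le CN|h|^2$ for $|h|\le1/2$. By Lemma 2.1, $|(f_n-f_m)'|\asymp D_n$ and $|(f_n-f_m)''|\le CN$. Taking $h$ of modulus $cD_n/N$ in the direction of steepest ascent, we find
$$|r_n(0)|\le\exp(-cD_n^2/N).\tag{3.2}$$

Write $\ell=\ell_m$ and $\lambda=\log(n/m)$. Let $|h|\le\kappa_0\ell^{-2}$, with $\kappa_0$ a small absolute constant.

If $|\lambda|\ge1$, then $D_n\ge cN\ell^{-2}$, and (3.2) gives $|r_n(h)|\le\exp(-cN\ell^{-4})$. These terms have sum $o(1)$.

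If $|\lambda|\le1$, then $D_n\asymp|\lambda|N\ell^{-2}$. Moreover $f_n-f_m=\lambda f_m'+\lambda^2B_n$, where $B_n$ is holomorphic and $O(N\ell^{-2})$ on $|\tau|\le2$. So $B_n$ varies by $O(\kappa_0N\ell^{-4})$ on our small disc. Put $z=f_m'(\tau_0+h)-f_m'(\tau_0)$. Then (3.2) gives
$$r_n=e^{\lambda z}A_n(z),\qquad |A_n|\le1 .$$
By Lemma 2.1, $z$ is a conformal coordinate whose range contains a disc $|z|\le\varrho=cN\ell^{-4}$.

Average over $[-i\varrho,i\varrho]$ with a weight proportional to $\varrho^2+z^2$. The term $r_m$ has mean $1$. For $n\ne m$, move the path to the half-circle on which $\operatorname{Re}(\lambda z)\le0$. This shows that the mean of $r_n$ is $O((\lambda\varrho)^{-2})$. Since $m\le Ne^{-\ell}$, these means add up to $O(m^2/\varrho^2)=O(\ell^8e^{-2\ell})$, which is at most $1/4$ if $R_1$ is large.

Hence $|\sum r_n(h)|\ge1/2$ for some $h$. By (3.1) and maximality, $|\mu_ne^{f_n(0)}|\le e^{CN}N^{-K}$ for every $n$. Lemma 2.1 completes the proof. •

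Now fix $R\ge3$, and put
$$L=e^R,\qquad X=Ne^{-R},\qquad \nu(s)=\sum_{d\le L}\mu_dd^{-s},\qquad a_n=\mathbf 1_{n<N_0}\sum_{d|n,\ d\le L}\mu_d .$$
For an ordinary polynomial $p$, let $\|p\|$ be the sum of the moduli of its coefficients.

**Proposition 3.2.** *Fix also $\epsilon>0$. For large $T$ and moderate $s$,*
$$|(s-1)(\Delta(s)-\zeta(s)\nu(s))|\le e^{CN}R^{-K}.\tag{3.3}$$
*For every polynomial $p$ of degree at most $(1-\epsilon)N$,*
$$\Big|\sum_{X<n\le N}(\delta_n-a_n)p(u_n)-\sum_{d\le L}\mu_dJ_d(p)\Big|\le e^{CN}R^{-\epsilon N/2}\|p\|.\tag{3.4}$$
*The constant $C$ depends on neither $R$ nor $\epsilon$.*

*Proof.* We have
$$(s-1)N^s(\Delta-\zeta\nu)=F+\sum_{L<d\le X}\mu_dF_d,\tag{3.5}$$
where
$$F=(s-1)N^s\Big(\sum_{X<n\le N}\delta_nn^{-s}-\sum_{d\le L}\mu_dZ^*_{d,X}\Big),\qquad F_d=(s-1)N^sZ_{d,X}.$$
Let $\Pi$ denote Hermite interpolation on $\mathcal Z$ by polynomials of degree less than $K$. The left side of (3.5) vanishes on $\mathcal Z$, so $\Pi F=-\sum\mu_d\Pi F_d$.

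For $L<d\le X$ we have $\ell_d\ge R$. Use the circle of radius $\varrho=4N/\ell_d$, which is at least $2(T+1)$. If $d\ge\sqrt N$, then $|F_d|\le e^{CN}$ on this circle. If $d<\sqrt N$, we replace $F_d$ by $-(s-1)N^sZ^*_{d,X}$. This does not change $\Pi F_d$, and (1.4) gives the same bound.

Hermite's integral formula now gives $|\Pi F_d|\le e^{CN}$ for $|s|\le\varrho/2$. Hence $|(\Pi F_d)^{(j)}(0)|\le e^{CN}\ell_d^j$ for $j<K$. By Proposition 3.1, $|(\Pi F)^{(j)}(0)|\le e^{CN}R^{j-K}$, and so
$$|\Pi F(s)|\le e^{CN}R^{-K}e^{R|s|}.$$
On $|s|=N$ we have $|F|\le e^{C_RN}$ by (1.4), where $C_R$ depends on $R$. The remainder formula gives
$$|F-\Pi F|\le e^{C_RN}\big((|s|+T)/N\big)^K\qquad(|s|\le N/2).$$
These two bounds, with (3.5) and Proposition 3.1, prove (3.3). In particular $|\nu(1)|\le e^{CN}R^{-K}$.

Next consider the entire function
$$G(s)=\sum_{X<n\le N}(\delta_n-a_n)e^{-su_n}-\sum_{d\le L}\mu_dJ_d(e^{-su}).$$
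By (1.3), $(s-1)G=G_1+G_2$, where $G_1=\Pi F+\nu(1)N_0(N/N_0)^s$ and $G_2=F-\Pi F$. Thus $G$ is the sum of the two quotients $(G_i(s)-G_i(1))/(s-1)$.

Apply Cauchy's estimates on $|s|=N/R$ to the first quotient, and on $|s|=T$ to the second. For $j\le(1-\epsilon)N$ this gives
$$|G^{(j)}(0)|\le e^{CN}R^{j-K}+e^{C_RN}(T/N)^{K-j}.$$
Here $K-j\ge\epsilon N/2$ and $T/N\to0$. The left side of (3.4) is $|p(-d/ds)G(0)|$, so (3.4) follows. •

## 4. The test polynomials: proof of Theorems 1 and 2

Fix a small $\epsilon$. Take $R$ so large that $e^{-R}\le\epsilon$, and that the right side of (3.4) is at most $e^{N\Omega_0}$ whenever $\|p\|\le e^{2N}$.

Let $\mathcal N$ be the set of $n\in(X,N]$ with $|n-N_0|>\epsilon N$, and form $\omega$ as in Section 1. Its degree is at most $(1-2\epsilon)N+2$, and $\|\omega\|\le e^N$. By Lemma 1.2, $|\omega(u_n)|\le e^{N(\Omega_0+\epsilon')}$ at the omitted integers near $N_0$. By Lemmas 1.1 and 1.2, the same bound holds for the integrals defining $J_1(\omega)$ and $J_2(\omega)$, taken in absolute value.

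For $d\ge3$ we adjust the contour to $\omega$. Consider the arc $u(\beta)$, $0<\beta\le2/5$. In a neighbourhood of fixed width of this arc,
$$e^{-u}\omega'/(N\omega)=(1+O(\epsilon'))E_1(u).$$
There $(\log E_1)'$ is bounded and bounded away from zero; it tends to $-1$ at infinity. The inverse function theorem therefore gives a curve $\tilde u(\beta)$ on which $e^{-u}\omega'/(N\omega)=-2\pi i\beta$. Uniformly in $\beta$,
$$\tilde u=u+O(\epsilon'),\qquad \tilde u'=(1+O(\epsilon'))u'.$$
So $\operatorname{Im}e^{\tilde u}$ still increases as $\beta$ decreases. We replace the corresponding part of $\Gamma$ by $e^{\tilde u}$ and a short connecting segment.

On the new curve, (1.2) holds exactly for the phase $N^{-1}\log\omega(\log x)+2\pi ix/d$. This phase has a non-degenerate critical point at $w_d=\tilde u(1/d)$, and its real part has its only maximum there. The initial arc and the connecting segment contribute exponentially less, since $1/d\le1/3<2/5$.

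Let $3\le d\le L$, and let $r$ be a polynomial of bounded degree with bounded coefficients. Laplace's method gives
$$J_d(\omega r)=\Theta_d\,r(w_d)+\overline{\Theta_d}\,r(\overline{w_d})+o(|\Theta_d|),\qquad |\Theta_d|\ge\exp N\big(\Omega_0+c_d-O_d(\epsilon')\big).$$
The integrals defining $J_d(\omega)$ on the new contour, taken in absolute value, are $O_d(|\Theta_d|)$.

Choose $d_0\in[3,L]$ to maximize $|\mu_d\Theta_d|$. Let $r$ be the Lagrange polynomial equal to $1$ at $w_{d_0}$ and to $0$ at all the other points $w_d,\overline{w_d}$. These points are separated uniformly in $N$. Applying (3.4) to $\omega r$ gives
$$\max_{3\le d\le L}|\mu_d\Theta_d|\le e^{N(\Omega_0+\epsilon')}.\tag{4.1}$$
Letting $T\to\infty$ and then $\epsilon\to0$ proves (a).

For (b) and (c), fix $d$ and take $R$ so large that also $L\ge d$ and $e^{CN}R^{-K}\le e^{-c_dN}$. By (a), the finitely many $\mu_m$ with $d\le m\le L$ are at most $e^{-c_dN+o(N)}$. Since $(s-1)\zeta(s)m^{-s}$ is at most $e^{o(N)}$ for moderate $s$, (3.3) gives (c).

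For (b) it now suffices to estimate $\delta_n-a_n$. There are three cases.

- If $n\le X$, use Proposition 3.1.
- If $|n-N_0|\le\epsilon N$, then $b(n/N)\le\epsilon'$ and the trivial bound suffices.
- If $n\in\mathcal N$, apply (3.4) to $\omega(u)/(u-u_n)$. On all the contours $|u-u_n|\ge c/N$. So (4.1) gives $|\delta_n-a_n|\,|\omega'(u_n)|\le e^{N(\Omega_0+\epsilon')}$, and we conclude by Lemma 1.2.

This proves Theorem 1.

For Theorem 2, take $d=3$ and use homogeneity. At $s=1$, inequality (c) reads $|1+\mu_2/2|\le\|\Delta\|e^{-c_3N+o(N)}$. Substitute this in (b) and (c). Near $s=1$, remove the factor $s-1$ by the maximum principle. •

## 5. The space $\mathcal E$: proof of Theorem 3

Let $\mathcal E$ be the $K$-dimensional span of the functions $u^ke^{-\rho u}$, where $\rho\in\mathcal Z$ and $k$ is less than the multiplicity of $\rho$. Then $\Delta\in V$ if and only if $\sum\delta_nE(u_n)=0$ for all $E\in\mathcal E$.

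Put $M(\varrho)=\max_{|u|=\varrho}|E(u)|$. We use Tijdeman's inequality [7] in the form
$$M(\varrho)\le K(\varrho/r)^Ke^{(\varrho+r)(T+1)}M(r)\qquad(\varrho\ge r>0).\tag{5.1}$$
It follows from Newton's interpolation formula. The $j$-th divided difference of $z\mapsto e^{zu}$ at the points $-\rho$ is at most $|u|^je^{|u|(T+1)}/j!$. Its coefficient $\prod_{i\le j}(d/du+\rho_i)E(0)$ is at most $j!\,r^{-j}e^{r(T+1)}M(r)$.

Now put $X=\lfloor(N-K)/2\rfloor$ and $\omega(u)=\prod_{X<n\le N}(u-u_n)$. Lemma 1.2 applies with $\epsilon'=o(1)$.

**Lemma 5.1.** *Under the hypothesis of Theorem 3, every $E\in\mathcal E$ satisfies, for $e^u$ on $\Gamma\cup\overline\Gamma$,*
$$|E(u)|\le|\omega(u)|\exp\big(-N\Omega_0+(1+|u|)\,o(N)\big)\max_{X<n\le N}|E(u_n)|.$$

*Proof.* By homogeneity we may suppose that the maximum is at most $1$. Let $r=\sqrt{\log N}$ and $N'=\deg\omega\ge K+X$. Then $rT=O(N/r)$ and $N/r=o(X)$. The nodes satisfy $|u_n|\le r/2$ and $\sum|u_n|\le N$. So $|\omega(w)|=|w|^{N'}e^{O(N/r)}$ for $|w|\ge r$.

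Let $E_0$ be the Lagrange polynomial of $E$ at the nodes. By Lemma 1.2, $|E_0|\le|\omega|e^{-N\Omega_0+o(N)}$ at all points at distance at least $c/N$ from the nodes. For $\varrho\ge2\max(r,|u|)$, the remainder formula and (5.1) give
$$|E(u)-E_0(u)|\le|\omega(u)|\,M(r)\,r^{-N'}(r/\varrho)^Xe^{CN/r+C\varrho T}.$$
For $|u|=r$ and $\varrho=2r$, the right side is at most $M(r)/2$. Hence $M(r)\le r^{N'}e^{-N\Omega_0+o(N)}$. The same inequality with $\varrho=2(r+|u|)$ now proves the lemma. •

Fix $d\ge2$. Put $\alpha_n=\mathbf 1_{d|n}-1/d$ and $J=J_d-J_1/d$. In (1.3) the polar terms cancel, and
$$N^s\zeta(s)(d^{-s}-1/d)=\sum_{n<N_0}\alpha_ne^{-su_n}+J(e^{-su}).$$
The left side vanishes on $\mathcal Z$. So $\sum_{n<N_0}\alpha_nE(u_n)+J(E)=0$ for all $E\in\mathcal E$.

By Lemmas 5.1, 1.1 and 1.2,
$$|J(E)|\le e^{c_dN+o(N)}\max_{X<n\le N}|E(u_n)|.$$
The Hahn–Banach theorem gives numbers $\beta_n$, supported on $(X,N]$, with $\sum|\beta_n|\le e^{c_dN+o(N)}$ and $J(E)=\sum\beta_nE(u_n)$. Take $\delta_n=\alpha_n\mathbf 1_{n<N_0}+\operatorname{Re}\beta_n$. This defines an element of $V$, because $\mathcal Z$ is invariant under conjugation. Since $X\to\infty$, it has $\mu_d=1$ and $\mu_1=-1/d$. This proves part 1.

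The case $d=2$ gives the norm bound in part 2. Consider the $K+1$ real linear conditions expressing $\Delta\in V$ and $\delta_1=1$. They are independent, since by Lemma 5.1 no non-zero $E\in\mathcal E$ vanishes at all the $u_n$ with $n>X$. A linear system always has a solution of least $\ell^1$ norm whose support indexes independent columns. Complete that support to $K+1$ independent columns. This proves part 2.

For part 3, fix $d\ge2$. By part 1 and Theorem 1, the linear form $\mu_d$ on the real elements of $V$ has Euclidean norm $e^{-c_dN+o(N)}$. Likewise $\mu_1$ has norm $e^{o(N)}$. On a unit sphere of dimension at most $N$, a linear form exceeds $1/N$ times its norm in modulus, with probability $1-O(N^{-1/2})$. After division by $\delta_1$ we therefore have $\|\Delta\|=e^{o(N)}$ and $|\mu_d|=e^{-c_dN+o(N)}$, in probability. Finally $\delta_n-1=\sum_{d|n,\ d>1}\mu_d$, and the term $d=p$ dominates because the $c_d$ increase strictly. •

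## 6. Conclusion

The Eratosthenes levels correspond to the numbers $-c_pN$, and the smooth curve that interrupts them corresponds to $-Nb(n/N)$. The alternating zeta function is selected because $c_2$ is the only exponent equal to zero. Its coefficients are cut off at $N/1.451\ldots$, the divisor being the Ramanujan–Soldner constant.

As a check on the constants, for $N=3001$ the tables of [1] give an error of about $10^{-127}$ at $s=\frac12+10i$, while $e^{-3001c_3}\approx10^{-131}$.

We have not proved the conjecture of [1] in its literal form $N=K+1$. Theorems 1 and 2 apply to that case. They show that the conjecture can fail only if no solution has $\delta_1=1$, or if some coefficient is as large as $e^{(c_3-o(1))N}$. Excluding this requires a lower bound for one minor of a square system relative to the others. Theorem 3 gives such a bound only after $o(N)$ of the integers have been exchanged for others.
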